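\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\nub}{\operatorname{nub}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{mprop}[mthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Horospherical measure rigidity]{Horospherical measure rigidity for products of tree groups and algebraic groups in any characteristic}
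\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite product of groups, each of which is a closed, non-compact, boundary-transitive group of automorphisms of a biregular tree, or a semisimple group over a non-archimedean local field of any characteristic. We prove that for every discrete subgroup $\Gamma$ and every horospherical subgroup $U$ of $G$, the ergodic $U$-invariant probability measures on $G/\Gamma$ are homogeneous. For a single tree, this removes topological simplicity, Tits' independence property and condition (flip) from a theorem of Ciobotaru, Finkelshtein and Sert. In positive characteristic, it extends a theorem of Mohammadi to non-maximal horospherical subgroups on non-compact quotients, and to all discrete subgroups. We also show that horospherical actions on tree quotients can have non-homogeneous ergodic joinings.
\end{abstract}

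\subjclass[2020]{22D40, 37A17, 20E08, 20G25}
\maketitle

\section{Introduction}

Measure rigidity in homogeneous dynamics began with the work of Furstenberg \cite{Fu} and Dani \cite{Da} on horospherical actions. The theorems of Ratner \cite{Ra1,Ra2} and Margulis--Tomanov \cite{MT} later covered unipotent actions on all quotients of real and $p$-adic Lie groups by discrete subgroups. Two families of groups resemble $p$-adic Lie groups closely but lie outside the scope of these theorems: groups of tree automorphisms, and algebraic groups over local fields of positive characteristic.

For the first family, let $T$ be a biregular tree with valencies at least $3$, and let $\Aut(T)$ be its group of type-preserving automorphisms. Given a closed subgroup $G\le\Aut(T)$ and $\xi\in\partial T$, write $G^0_\xi$ for the group of elliptic elements of $G$ fixing $\xi$. Ciobotaru, Finkelshtein and Sert \cite[Theorem A]{CFS1} classified the $G^0_\xi$-invariant probability measures on $G/\Gamma$ for all discrete $\Gamma$, under three hypotheses on $G$. The group must be topologically simple, have Tits' independence property, and satisfy a condition (flip) that strengthens $2$-transitivity on $\partial T$. In \cite{CFS2} they proved equidistribution without the last two hypotheses, when $\Gamma$ is a geometrically finite lattice.

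For the second family, the closest result is due to Mohammadi \cite{Mo} and concerns arithmetic lattices. It covers all horospherical subgroups when the lattice is uniform, and the maximal ones when it is not. Mohammadi and Salehi Golsefidy \cite{MS} allow any discrete subgroup, but assume additional invariance under a diagonalizable group. We know of no earlier treatment of non-maximal horospherical subgroups on non-compact quotients in positive characteristic.

This article classifies horospherically invariant probability measures for both families, and for their products, by a single argument.

\subsection{Main results}

\subsubsection{Measure classification}
We consider groups $G=G_1\times\dots\times G_r$ in which each factor is of one of two kinds.

A \textbf{tree factor} is a closed non-compact subgroup $G_i\le\Aut(T)$ that is transitive on $\partial T$. Its parabolic subgroups are $G_i$ and the stabilizers of ends. Its horospherical subgroups are the trivial group, the groups $(G_i)^0_\xi$, and the closures of contraction groups of hyperbolic elements.

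An \textbf{algebraic factor} is a group $\mathbf G(k)$, where $k$ is a non-archimedean local field and $\mathbf G$ is a connected semisimple $k$-group. Its parabolic and horospherical subgroups are the groups of $k$-points of the parabolic $k$-subgroups and of their unipotent radicals.

The trees and the fields may vary with $i$. A \textbf{parabolic} (resp.\ \textbf{horospherical}) subgroup of $G$ is a product of such subgroups of the factors. A probability measure on $G/\Gamma$ is \textbf{homogeneous} if it is the $F$-invariant probability measure on a closed orbit of a closed subgroup $F\le G$. We write $\Gamma_x$ for the stabilizer in $G$ of $x\in G/\Gamma$.

\begin{mthm}[Measure classification]\label{thm.main}
Let $G$ be a finite product of tree factors and algebraic factors, $U\le G$ a horospherical subgroup and $\Gamma\le G$ a discrete subgroup. Then every $U$-invariant and ergodic Borel probability measure $\mu$ on $X=G/\Gamma$ is homogeneous.

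More precisely, there are a parabolic subgroup $Q\supseteq U$ and a point $x\in X$ with the following property. Let $N$ be the smallest closed normal subgroup of $Q$ containing $U$, and let $F=\overline{N(Q\cap\Gamma_x)}$. Then $Fx$ is closed and $\mu$ is the $F$-invariant probability measure on it.
\end{mthm}

The proof starts, as in \cite{CFS1}, from Ratner's idea of following two nearby generic points. The usual difficulty is to control a time change between the two orbits. In \cite{CFS1} this is where Tits' independence property and (flip) are used. We average over open subsets of $G$ instead of pieces of $U$-orbits. The time change then becomes a right translation of $G$, which preserves Haar measure.

The second difficulty is specific to higher rank. The divergence produces elements of a Levi subgroup that depend on the unknown direction of the displacement. We show that the group they generate always contains, up to conjugacy, a translation along a simple coroot. An induction on sets of simple roots then places $\mu$ on a single orbit of a suitable parabolic subgroup. The last step, from a diagonal element to the opposite root groups, plays the role of the entropy argument of \cite{MT} and of Ghys' argument \cite{Gh}. We carry it out by convexity.

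\begin{remark}
1. The group $\Gamma$ need not be a lattice, arithmetic, or finitely generated. The group $U$ may be trivial in some of the factors.

2. If all factors are algebraic of characteristic zero, homogeneity is already contained in \cite{Ra2,MT}.

3. We consider only finite measures. For infinite Radon measures on quotients of real groups, see \cite{LL,CK}.
\end{remark}

\subsubsection{Groups acting on one tree}
The simplest case of Theorem \ref{thm.main} gives the conclusion of \cite[Theorem A]{CFS1} with boundary transitivity in place of its three hypotheses.

\begin{mcor}\label{cor.tree}
Let $G\le\Aut(T)$ be closed, non-compact and transitive on $\partial T$, and let $\Gamma\le G$ be discrete. A $G^0_\xi$-invariant and ergodic probability measure on $G/\Gamma$ is either carried by a closed $G^0_\xi$-orbit or is $G$-invariant. In the latter case $\Gamma$ is a lattice.
\end{mcor}

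\subsubsection{Unique ergodicity}
Proper parabolic subgroups are needed only when $\Gamma$ has a lot of torsion.

\begin{mcor}\label{cor.unique}
In Theorem \ref{thm.main}, suppose that $\Gamma$ has no infinite locally finite subgroup. Then one can take $Q=G$. In particular, if $\Gamma$ is a uniform lattice and $U$ together with its conjugates and $\Gamma$ generates a dense subgroup of $G$, then the $U$-action on $G/\Gamma$ is uniquely ergodic.
\end{mcor}

Unique ergodicity of compact quotients is traditionally proved by mixing; see \cite{EP,Mo} and \cite[Theorem B]{CFS1}. The corollary also applies, for instance, to irreducible uniform lattices in products of boundary-transitive tree groups, such as those of Burger--Mozes \cite{BM2}.

\subsubsection{Joinings}
For algebraic groups, rigidity persists for the diagonal action of a horospherical subgroup on a product of two quotients: see \cite{Ra1,Ra2} and, in positive characteristic, \cite{EM}. This fails for trees. Hence Theorem \ref{thm.main} does not extend to a full analogue of Ratner's theorem for our class of groups.

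\begin{mprop}\label{prop.joining}
Let $p$ be a prime, $T$ the $(p+1)$-regular tree and $G=\Aut(T)$. There are a uniform lattice $\Gamma\le G$ and a non-homogeneous probability measure on $(G\times G)/(\Gamma\times\Gamma)$ that is invariant and ergodic under the diagonal action of $G^0_\xi$.
\end{mprop}

\subsubsection{Organization of the article}
Section \ref{sec.general} sets up a common language for the two kinds of factors and records an ergodic theorem. In Section \ref{sec.main} we prove Theorem \ref{thm.main}, assuming Proposition \ref{prop.key}, which is established in Section \ref{sec.key}. The two corollaries are deduced in Section \ref{sec.cor}, and Proposition \ref{prop.joining} is proved in Section \ref{sec.joining}.

\section{General facts}\label{sec.general}

\subsection{Basic notation}
All groups are locally compact, second countable and totally disconnected. For a compact group $C$, we denote its Haar probability measure by $m_C$. For a measure $\nu$, we write $g\nu$ for its push-forward by $g$ and $\nu(f)=\int f\,d\nu$.

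Let $\cC$ be the space of locally constant, compactly supported functions on $X=G/\Gamma$. It is spanned by countably many functions and it separates measures. Each of its elements is invariant under an open subgroup of $G$.

\subsection{Contraction groups}\label{sub.con}
For an element $b$ of a group $H$, put
\begin{gather*}
\con(b)=\{h: b^nhb^{-n}\to1 \text{ as } n\to+\infty\},\\
\pa(b)=\{h:\{b^nhb^{-n}\}_{n\ge0}\text{ is relatively compact}\},
\end{gather*}
and $\lev(b)=\pa(b)\cap\pa(b^{-1})$. For a compact open subgroup $V$, put $V_\pm=\bigcap_{n\ge0}b^{\pm n}Vb^{\mp n}$. We use the following results of Willis \cite{Wi1,Wi2} and Baumgartner--Willis \cite[\S3]{BW}.

\begin{itemize}
\item[(C1)] There are arbitrarily small compact open subgroups $V$ with $V=V_-V_+$.
\item[(C2)] If $C$ is a closed subgroup normalized by $b$ and $b^nhb^{-n}C\to C$ in $H/C$, then $h\in\con(b)C$. Moreover, $\con(b)$ is normal in $\pa(b)$ and $\pa(b)=\con(b)\lev(b)$.
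\item[(C3)] The group $\nub(b):=\overline{\con(b)}\cap\lev(b)$ equals $\nub(b^{-1})$. It is an intersection of compact open subgroups of $\lev(b)$ normalized by $b$, namely the traces of the tidy subgroups.
\end{itemize}

\subsection{Structure of $G$}

\subsubsection{Algebraic factors}
We refer to \cite[\S21]{Bo} and \cite[Chapter I]{Ma}. Fix a maximal $k$-split torus $\mathbf S$ and a minimal parabolic $k$-subgroup containing it. Let $B$ be the group of $k$-points of the latter, and $Z$ that of the centralizer of $\mathbf S$. Let $\Phi$ be the system of non-divisible relative roots, with root groups $E_\gamma$ for $\gamma\in\Phi$.

Let $\tau:Z\to X_*(\mathbf S)\otimes\bbR$ be the homomorphism given by $\chi(\tau(z))=\log|\chi(z)|$ for the $k$-characters $\chi$ of the centralizer. It has compact kernel and is equivariant under the Weyl group. Every element of $Z$ has a power in $\mathbf S(k)\ker\tau$. For each simple root $\alpha$, the reflection $s_\alpha$ has a representative $\dot s_\alpha\in E_\alpha E_{-\alpha}E_\alpha$.

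\subsubsection{Tree factors}
A tree factor $G$ is $2$-transitive on $\partial T$ by \cite[Lemma 3.1.1]{BM1}. It is unimodular, and every line is the axis of an element of translation length $2$ (see \cite[\S2]{CFS1}). Fix a line $(\xi_-,\xi)$ and such an element $a$, translating towards $\xi$. Let $M$ be the pointwise stabilizer of the line, and put
\[
B=G_\xi=\pa(a^{-1}),\qquad Z=G_\xi\cap G_{\xi_-}=\lev(a)=\langle a\rangle M.
\]
Let $\tau:Z\to\bbR$ be the signed translation length, and $\Phi=\{\pm\alpha\}$ with $\alpha=\mathrm{id}_\bbR$. We allow two choices of root groups:
\[
(E_\alpha,E_{-\alpha})=(G^0_\xi,G^0_{\xi_-})\quad\text{or}\quad(E_\alpha,E_{-\alpha})=\bigl(\overline{\con(a^{-1})},\overline{\con(a)}\bigr).
\]
Since $M$ is compact and normal in $Z$, we have $\con(z^{\pm1})=\con(a^{\pm1})$ whenever $\tau(z)>0$. So $Z$ normalizes both root groups, and an element exchanging $\xi$ and $\xi_-$ exchanges them.

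By (C2) and (C3), $B=E_\alpha Z$, and $E_\alpha\cap Z=E_{-\alpha}\cap Z$ is either $M$ or $\nub(a)$. In particular $E_\alpha$ is transitive on $\partial T\setminus\{\xi\}$, and $E_{-\alpha}$ is transitive on $\partial T\setminus\{\xi_-\}$. Choose $e'\in E_\alpha$ moving $\xi_-$, then $v\in E_{-\alpha}$ with $ve'\xi_-=\xi$, then $e\in E_\alpha$ with $ev\xi=\xi_-$. The element $\dot s_\alpha=eve'$ exchanges $\xi$ and $\xi_-$, and $G=B\sqcup B\dot s_\alpha B$.

\subsubsection{Parabolic subgroups}
For $G=G_1\times\dots\times G_r$, define $B$, $Z$, $\tau$ and the Weyl group $W$ as products. Let $\Phi$ be the orthogonal union of the root systems, with positive roots $\Phi^+$ and simple roots $\Delta$. For $J\subseteq\Delta$, let $\Phi_J$ and $W_J$ be the subsystem and the Weyl group generated by $J$. Put
\begin{gather*}
L_J^+=\langle E_\gamma:\gamma\in\Phi_J\rangle,\qquad L_J=L_J^+Z,\\
U_J=\langle E_\gamma:\gamma\in\Phi^+\setminus\Phi_J\rangle,\qquad
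U_J^-=\langle E_{-\gamma}:\gamma\in\Phi^+\setminus\Phi_J\rangle,
\end{gather*}
and $P_J=L_JU_J$, $P_J^-=U_J^-L_J$. The group $L_J$ normalizes $U_J$ and $U_J^-$, and $L_J^+$ is generated by the $E_{\pm\alpha}$ with $\alpha\in J$. With a suitable choice of the above data, any given horospherical subgroup is one of the $U_J$.

The following facts are standard in algebraic factors, and immediate from the previous paragraphs in tree factors.

\begin{itemize}
\item[(R1)] $P_J=\bigsqcup_{w\in W_J}B\dot wB$, and $P_J/B$ is compact. If $\ell(s_\alpha w)>\ell(w)$, then $B\dot s_\alpha B\dot wB=B\dot s_\alpha\dot wB$.
\item[(R2)] For $\alpha\in\Delta$, the closure of $B\dot s_\alpha B$ contains $1$. The non-compact group $E_\alpha$ acts transitively on $B\dot s_\alpha B/B$, with compact stabilizers.
\item[(R3)] $B=(B\cap L_J)U_J$, and $B\cap L_J$ is generated by $Z$ and the $E_\gamma$ with $\gamma\in\Phi_J^+$.
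\item[(R4)] If $I,\Theta\subseteq\Delta$ are orthogonal, then $\Phi_{I\cup\Theta}=\Phi_I\sqcup\Phi_\Theta$, and $L_I^+$ commutes with $L_\Theta^+$.
\item[(R5)] If $z\in Z$ and $\gamma(\tau(z))<0$, then $E_\gamma=(E_\gamma\cap\con(z))(E_{-\gamma}\cap Z)$. In an algebraic factor, $E_{-\gamma}\cap Z$ is trivial, and $\con(z)\cap L_J$ is generated by the $E_\gamma$ with $\gamma\in\Phi_J$ and $\gamma(\tau(z))<0$.
\end{itemize}

For each $\beta\in\Delta$, fix $z_\beta\in Z$ in the factor of $\beta$ with $\beta(\tau(z_\beta))>0$, and set
\begin{equation}\label{eq.t}
t_\beta=z_\beta\dot s_\beta^{-1}z_\beta^{-1}\dot s_\beta\in Z\cap L^+_{\{\beta\}}.
\end{equation}
Then $\tau(t_\beta)=\tau(z_\beta)-s_\beta\tau(z_\beta)$ is a positive multiple of the coroot $\beta^\vee$. Let $R_\beta$ be the smallest closed normal subgroup of $B$ containing $t_\beta$.

\subsubsection{The big cell}\label{sub.cell}
Fix $J\subseteq\Delta$ and write $P=P_J$, $L=L_J$. The group
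\[
D=U_J\cap L=U_J^-\cap P=U_J\cap P_J^-
\]
is compact and normal in $L$, and we identify $P/U_J$ with $L/D$. The set $\Omega=U_J^-P=P_J^-U_J$ is open in $G$. By the open mapping theorem for transitive actions, the product map $U_J^-\times P\to\Omega$ is open. Hence
\[
\pi:\Omega\to P/U_J,\qquad \pi(vp)=pU_J\quad(v\in U_J^-,\ p\in P)
\]
is well defined and continuous. It satisfies $\pi(lgp)=\pi(l)\pi(g)\pi(p)$ for $l\in L$ and $p\in P$.

The groups $G$ and $U_J$ are unimodular. Uniqueness of the invariant measure on the homogeneous space $\Omega$ of $P_J^-\times U_J$ therefore gives
\begin{equation}\label{eq.haar}
\int_\Omega\phi(g)\,dg=\int_{P_J^-}\int_{U_J}\phi(pu)\,du\,dp
\end{equation}
for suitably normalized left Haar measures.

\begin{lemma}\label{lem.a}
There is $a\in Z$ with the following properties.
\begin{enumerate}
\item For every $l\in L$ we have $l^{-1}al\in Z$. For every compact $C\subseteq P$, the set $\bigcup_{n\ge0}a^{-n}Ca^n$ is relatively compact.
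\item There are compact open subgroups $K_0\le U_J$ and $K_0^-\le U_J^-$ such that $K_n=a^nK_0a^{-n}$ and $K_n^-=a^{-n}K_0^-a^n$ increase with $n\in\bbZ$. The unions of these two families are $U_J$ and $U_J^-$, and each has intersection $D$.
\item Every sequence of integers has a subsequence $(n_j)$ along which conjugation by $a^{n_j}$ converges pointwise on $L/D$ to a topological automorphism $\sigma$. Moreover, $\sigma$ maps each closed subgroup normalized by $a$ onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in each factor separately. In an algebraic factor, take $a=\lambda(\varpi^{-1})$, where $\varpi$ is a uniformizer and $\lambda$ is a cocharacter of $\mathbf S$ that vanishes on $J$ and is positive on the other simple roots. Then $a$ is central in $L$, while $a^{-1}$ contracts $U_J$ and $a$ contracts $U_J^-$. All claims follow, with $\sigma$ the identity. In a tree factor whose simple root lies in $J$, take $a=1$.

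In the remaining tree factors we have $L=Z$, and we take the hyperbolic element $a$ fixed above. Then (1) is clear, and (2) holds with $K_0$ and $K_0^-$ the stabilizers of a vertex of the axis. For (3), the group $D$ is an intersection of open subgroups $M'$ of $M$ normalized by $a$; this is (C3) if $D\ne M$. Passing to normal cores in $M$, we may assume that each $M'$ is normal in $Z$. Then $Z/D$ is the inverse limit of a sequence of groups $Z/M'$, and conjugation by $a$ has finite order on each of them. A diagonal argument gives a subsequence along which conjugation by $a^{\pm n_j}$ converges to $\sigma^{\pm1}$. The last claim follows.
\end{proof}

\subsection{Ergodic theory along compact subgroups}\label{sub.erg}
Keep the notation of \S\ref{sub.cell}, and let $\mu$ be a $U_J$-invariant probability measure on $X$, not necessarily ergodic. Let $\cI$ be the $\sigma$-algebra of $U_J$-invariant Borel sets, and let $\mu^J_y$, $y\in X$, be the conditional measures of $\mu$ with respect to $\cI$.

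The operator $A_nf(y)=\int f(ky)\,dm_{K_n}(k)$ is the conditional expectation onto the $K_n$-invariant sets. By the reverse martingale theorem, $A_nf(y)\to\mu^J_y(f)$ almost everywhere for each bounded Borel $f$. In particular, almost every $\mu^J_y$ is $U_J$-invariant. We need a slightly stronger convergence, which follows from the domination argument of Blackwell--Dubins \cite{BD}.

\begin{lemma}\label{lem.generic}
Every conull subset of $X$ contains a compact set $Y$ with $\mu(Y)>0$ such that, for all $f\in\cC$ and $m\ge0$,
\begin{equation}\label{eq.generic}
\sup_{y\in Y}\ \max_{u\in K_{n+m}}\bigl|A_{n-m}f(uy)-\mu^J_y(f)\bigr|\longrightarrow0\qquad(n\to\infty).
\end{equation}
In particular, $y\mapsto\mu^J_y(f)$ is continuous on $Y$.
\end{lemma}

\begin{proof}
Fix $f$ and $m$. The function $f^*=\limsup_nA_nf$ is $U_J$-invariant and equals $\mu^J_y(f)$ almost everywhere. The bounded functions $h_r=\sup_{n\ge r}|A_nf-f^*|$ decrease to $0$ almost everywhere. The function $|A_{n-m}f-f^*|$ is $K_{n-m}$-invariant, and the index $c=[K_{n+m}:K_{n-m}]$ does not depend on $n$. Hence, for $n\ge r+m$,
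\[
\max_{u\in K_{n+m}}|A_{n-m}f(uy)-f^*(y)|\le c\,A_{n+m}h_r(y).
\]
As $n\to\infty$, the right-hand side tends almost everywhere to $c\,\mathbb E(h_r\mid\cI)(y)$, which tends to $0$ as $r\to\infty$. So the left-hand side tends to $0$ almost everywhere. Now apply Egorov's theorem to a countable spanning subset of $\cC$ and to all $m$. The last claim holds because the functions $A_nf$ are continuous.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

\subsection{The outcome of the divergence argument}
The following proposition is proved in Section \ref{sec.key}.

\begin{proposition}\label{prop.key}
Let $J\subseteq\Delta$, and let $\mu$ be a $U_J$-invariant probability measure on $X$ for which every $P_J$-orbit is null. Then every conull set contains a point $x$ such that $\mu^J_x$ is invariant under $lR_\beta l^{-1}$ for some $l\in L_J$ and $\beta\in\Delta\setminus J$.
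\end{proposition}

We will apply it to a group $U_J$ that may be smaller than the one for which $\mu$ is ergodic. So we first have to transfer invariance from $\mu^J_x$ to $\mu$.

\subsection{From conditional measures to $\mu$}

\begin{lemma}\label{lem.flag}
If $I,\Theta\subseteq\Delta$ are disjoint, then the only $U_I$-invariant probability measure on $P_\Theta/B$ is the Dirac mass at $B$.
\end{lemma}

\begin{proof}
Let $1\ne w\in W_\Theta$, and write $w=s_\alpha w'$ with $\alpha\in\Theta$ and $\ell(w')<\ell(w)$. If $b\in B$ fixes $\dot wB$, then it fixes $\dot s_\alpha B$. Indeed, otherwise $\dot s_\alpha^{-1}b\dot s_\alpha\in B\dot s_\alpha B$, and by (R1) the element $\dot s_\alpha^{-1}b\dot w$ would lie both in $B\dot wB$ and in $\dot w'B$.

We thus get a $B$-equivariant Borel map $B\dot wB/B\to B\dot s_\alpha B/B$. By (R2), its target carries no non-zero finite measure invariant under $E_\alpha\le U_I$. So every cell with $w\ne1$ is null.
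\end{proof}

\begin{proposition}\label{prop.transfer}
Let $I,\Theta\subseteq\Delta$ be orthogonal and put $J=I\cup\Theta$. Let $\mu$ be a $U_I$-invariant and ergodic probability measure for which every $P_J$-orbit is null. Then there are $q\in L_I^+$ and $\beta\in\Delta\setminus J$ such that $q^{-1}\mu$ is $R_\beta$-invariant.
\end{proposition}

\begin{proof}
Let $(C_n)$ be an increasing sequence of compact open subgroups exhausting $U_I$. By ergodicity and the martingale theorem, $m_{C_n}*\delta_y\to\mu$ weakly for almost every $y$. Since $\mu=\int\mu^J_x\,d\mu(x)$, dominated convergence gives $m_{C_n}*\mu^J_x\to\mu$ for almost every $x$. By Proposition \ref{prop.key}, we can choose such an $x$ for which $\mu^J_x$ is invariant under some $lR_\beta l^{-1}$, with $l\in L_J$ and $\beta\notin J$.

By (R4), $l=qq'z$ with $q\in L_I^+$, $q'\in L_\Theta^+$ and $z\in Z$. Put $\nu=q^{-1}\mu^J_x$ and $C_n'=q^{-1}C_nq$. The groups $C'_n$ again exhaust $U_I$, the measure $\nu$ is invariant under $q'R_\beta q'^{-1}$, and
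\begin{equation}\label{eq.avg}
m_{C_n'}*\nu\longrightarrow q^{-1}\mu.
\end{equation}
As $B$ normalizes $R_\beta$, for $c\in U_I$ the measure $c\nu$ is invariant under $gR_\beta g^{-1}$ for every $g\in cq'B$.

Fix $f\in\cC$ and $r\in R_\beta$. Choose a neighbourhood $O$ of $1$ in $G$ such that $f(grg^{-1}\,\cdot)=f(r\,\cdot)$ for all $g\in O$. Then $(rc\nu)(f)=(c\nu)(f)$ whenever $cq'B$ meets $O$.

Every limit point of $m_{C'_n}*\delta_{q'B}$ is a $U_I$-invariant probability measure on the compact space $P_\Theta/B$. By Lemma \ref{lem.flag}, this sequence converges to $\delta_B$. So the proportion of $c\in C'_n$ for which $cq'B$ meets $O$ tends to $1$. Together with \eqref{eq.avg}, this gives $(rq^{-1}\mu)(f)=(q^{-1}\mu)(f)$.
\end{proof}

\subsection{Concentration on a parabolic orbit}
From now on, $U=U_{I_0}$ and $\mu$ is as in Theorem \ref{thm.main}. Call a triple $(p,I,\Theta)$ \textbf{admissible} if
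\begin{itemize}
\item $p\in P_{I_0}$, $I\subseteq I_0$, and $\Theta\subseteq\Delta$ is orthogonal to $I$;
\item $p\mu$ is invariant under $U_I$ and under $t_\alpha$ for all $\alpha\in\Theta$.
\end{itemize}
The triple $(1,I_0,\emptyset)$ is admissible. Fix an admissible triple with $|I|$ minimal and, subject to this, with $|\Theta|$ maximal. Put $J=I\cup\Theta$ and $\mu'=p\mu$. Since $p$ normalizes $U$, the measure $\mu'$ is ergodic under $U$, and hence under $U_I\supseteq U$.

\begin{proposition}\label{prop.orbit}
The measure $\mu'$ is carried by a single $P_J$-orbit.
\end{proposition}

\begin{proof}
Suppose not. Since $U\le P_J$, ergodicity implies that every $P_J$-orbit is null. Let $q\in L_I^+\le P_{I_0}$ and $\beta\notin J$ be given by Proposition \ref{prop.transfer}. The element $q$ normalizes $U_I$, and by (R4) it commutes with $t_\alpha$ for $\alpha\in\Theta$. So $q^{-1}\mu'$ is invariant under $U_I$, under these $t_\alpha$, and under $R_\beta$.

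If $\beta$ is orthogonal to $I$, then $(q^{-1}p,I,\Theta\cup\{\beta\})$ is admissible. This contradicts the maximality of $|\Theta|$.

Otherwise $I'=\{\alpha\in I:\alpha\perp\beta\}$ is a proper subset of $I$. Let $\gamma\in\Phi_I^+\setminus\Phi_{I'}$. Distinct simple roots pair non-positively, so $\gamma(\beta^\vee)<0$. In particular $\gamma$ and $\beta$ belong to the same factor, which has rank at least two and is therefore algebraic. By (R5), $E_\gamma\le\con(t_\beta)$. Thus every $e\in E_\gamma$ satisfies
\[
e=\lim_{n\to\infty}(et_\beta^ne^{-1})\,t_\beta^{-n}\in R_\beta .
\]
These groups $E_\gamma$ and $U_I$ generate $U_{I'}$. So $(q^{-1}p,I',\emptyset)$ is admissible, which contradicts the minimality of $|I|$.
\end{proof}

\subsection{Invariance under opposite root groups}
For $p$-adic algebraic groups, statements like the next one are usually derived from entropy \cite[\S9]{MT}. The proof below applies to any totally disconnected group.

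\begin{lemma}\label{lem.opposite}
Let $\Lambda$ be a discrete subgroup of a group $Q$, and let $b\in Q$ lie in the kernel of the modular function. A probability measure $\nu$ on $Q/\Lambda$ that is invariant under $b$ and $\con(b^{-1})$ is also invariant under $\con(b)$.
\end{lemma}

\begin{proof}
Let $V=V_-V_+$ be as in (C1), and put $V_0=V_-\cap V_+$. The compact groups $b^{-n}V_+b^n$ decrease to $V_0$. By (C2) we get $V_+=V_0C$, where $C$ is the closure of $V_+\cap\con(b^{-1})$. Hence $V=V_-C$ and $m_V=m_{V_-}*m_C$. As $C$ preserves $\nu$,
\[
\rho:=m_V*\nu=m_{V_-}*\nu .
\]
Since $bV_-b^{-1}\le V$ and $b\nu=\nu$, it follows that
\begin{equation}\label{eq.stationary}
m_V*(b\rho)=m_V*m_{bV_-b^{-1}}*\nu=\rho .
\end{equation}

Let $\lambda$ be the Radon measure on $Q/\Lambda$ induced by a right Haar measure of $Q$. It is preserved by $V$ and by $b$. The $V$-orbits are compact and open, so $\rho=\varphi\lambda$ with $\varphi\in L^1(\lambda)$ constant on $V$-orbits. Equation \eqref{eq.stationary} says that $\varphi$ is the average of $\varphi\circ b^{-1}$ over $V$-orbits.

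The function $\kappa(t)=t^2/(1+t)$ is strictly convex on $[0,\infty)$, and
\[
\int\kappa(\varphi\circ b^{-1})\,d\lambda=\int\kappa(\varphi)\,d\lambda\le1 .
\]
So equality holds in Jensen's inequality on every $V$-orbit, and $\varphi\circ b^{-1}=\varphi$. Thus $\rho$ is invariant under $b$ and $V$, and therefore under $\con(b)\subseteq\bigcup_nb^{-n}Vb^n$. Finally, $\rho\to\nu$ weakly as $V$ shrinks to the identity.
\end{proof}

\begin{proposition}\label{prop.normal}
The measure $\mu'$ is invariant under $L_\Theta^+U_J$. This is a normal subgroup of $P_J$ containing $U$.
\end{proposition}

\begin{proof}
By (R4), $L_\Theta^+$ is normal in $L_J$, and $U\le U_I\le L_\Theta^+U_J$. This gives the second claim. The measure $\mu'$ is invariant under $U_I$, which contains $U_J$ and $E_\alpha$ for $\alpha\in\Theta$. It remains to prove invariance under $E_{-\alpha}$ for $\alpha\in\Theta$.

By Proposition \ref{prop.orbit}, we may regard $\mu'$ as a measure on $P_J/\Lambda$ with $\Lambda$ discrete. The vectors $\tau(t_\alpha)$, $\alpha\in\Theta$, generate a lattice in the span of the coroots of $\Theta$. So some product $b$ of powers of these $t_\alpha$ satisfies $\alpha(\tau(b))>0$ for all $\alpha\in\Theta$. By orthogonality, $\alpha(\tau(b))=0$ for $\alpha\in I$. The element $b$ preserves $\mu'$. By \eqref{eq.t} it is a product of commutators in $P_J$, so it lies in the kernel of the modular function of $P_J$.

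We claim that $\con(b^{-1})\cap P_J\le U_I$. In a tree factor, either the component of $b$ is trivial, or the simple root $\alpha$ lies in $\Theta$ and the contraction group is contained in $E_\alpha$. In an algebraic factor, the image of $\con(b^{-1})\cap P_J$ in $P_J/U_J=L_J$ lies in $\con(b^{-1})\cap L_J$. By (R5), this group is generated by the $E_\gamma$ with $\gamma\in\Phi_\Theta^+$. The claim follows.

Lemma \ref{lem.opposite}, applied in $P_J$, shows that $\mu'$ is invariant under $\con(b)\cap P_J$. For $\alpha\in\Theta$, (R5) gives $E_{-\alpha}\subseteq(\con(b)\cap P_J)E_\alpha$, and we are done.
\end{proof}

\subsection{End of the proof}
Put $Q=p^{-1}P_Jp$, which contains $U$, and let $N$ be as in Theorem \ref{thm.main}. By Propositions \ref{prop.orbit} and \ref{prop.normal}, $\mu$ is carried by an orbit $Qx$ and is invariant and ergodic under $N$. The group $N$ is topologically generated by compact subgroups, so it is unimodular. What remains is a known argument about normal subgroups (compare \cite[\S10]{MT}), which we include for completeness.

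Let $\Lambda=Q\cap\Gamma_x$ and $F=\overline{N\Lambda}$. The map $Q/\Lambda\to Q/F$ is constant on $N$-orbits, so $\mu$ is carried by one of its fibres. After replacing $x$ by a point of this fibre, which conjugates $\Lambda$ and $F$, we may assume that $\mu$ is a measure on $F/\Lambda$. Lift it to a Radon measure $\tilde\mu$ on $F$ that is left $N$-invariant and right $\Lambda$-invariant.

Let $\phi\in C_c(F)$ and $n_0\in N$. Choose $\psi\in C_c(F)$ such that $\int_N\psi(n^{-1}g)\,dn=1$ on the supports of $\phi$ and $\phi(\,\cdot\,n_0)$. Left $N$-invariance and Fubini's theorem give
\[
\int\phi\,d\tilde\mu=\int\psi(g)\int_N\phi(ng)\,dn\,d\tilde\mu(g),
\]
and the same formula holds for $\phi(\,\cdot\,n_0)$. The two inner integrals agree, because $ngn_0=n(gn_0g^{-1})g$ and $N$ is unimodular. So $\tilde\mu$ is right $N$-invariant. It is then right invariant under $\overline{N\Lambda}=F$, that is, it is a right Haar measure.

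Consequently each element of $F$ multiplies $\mu$ by a constant, which equals $1$ since $\mu$ is a probability measure. Thus $\mu$ is $F$-invariant and $\Lambda=F\cap\Gamma_x$ is a lattice in $F$. The orbit $Fx$ is closed by \cite[Theorem 1.13]{Rag}. \qed

\section{Proof of Proposition \ref{prop.key}}\label{sec.key}

We fix $J$ and use the notation of \S\ref{sub.cell} and \S\ref{sub.erg}, writing $\mu_y$ for $\mu^J_y$. We first identify the groups that the divergence will produce, and then carry out the divergence.

\subsection{The groups $S(g)$}
For $g\in G$, let $S(g)$ be the smallest closed subgroup of $P$ that contains $U_J$ and whose image in $P/U_J$ contains all the elements
\[
\pi(ug)\,\pi(u'g)^{-1}\qquad(u,u'\in U_J,\quad ug,u'g\in\Omega).
\]
The equivariance of $\pi$ gives
\begin{equation}\label{eq.S}
S(pgp')=pS(g)p^{-1}\qquad(p,p'\in P).
\end{equation}

\begin{lemma}\label{lem.S}
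If $g\notin P$, then $S(g)$ is normalized by $a$ and contains $lR_\beta l^{-1}$ for some $l\in L$ and $\beta\in\Delta\setminus J$.
\end{lemma}

\begin{proof}
Write $g\in P\dot wP$, with $w\ne1$ of minimal length in $W_Jw$. By \eqref{eq.S}, $S(g)=lS(\dot w)l^{-1}$ for some $l\in L$.

Minimality implies $w^{-1}\Phi_J^+\subseteq\Phi^+$. By (R3), $b\dot w\in\dot wB$ for every $b\in B\cap L$, and so $bS(\dot w)b^{-1}=S(b\dot w)=S(\dot w)$. Since $U_J\le S(\dot w)$, the whole of $B$ normalizes $S(\dot w)$. By Lemma \ref{lem.a}(1), $a$ normalizes $S(g)$. It now suffices to show that $t_\beta\in S(\dot w)$ for some $\beta\notin J$.

Take a reduced expression $w=s_\beta s_{\beta_2}\cdots s_{\beta_m}$. Then $\beta\notin J$, again by minimality. By (R1) and (R2), $\dot s_\beta$ lies in the closure of
\[
B\dot wB=(B\dot s_\beta B)(B\dot s_{\beta_2}B)\cdots(B\dot s_{\beta_m}B).
\]
By \eqref{eq.S} and the previous paragraph, $S$ takes the constant value $S(\dot w)$ on $B\dot wB$. As $\Omega$ is open and $\pi$ is continuous, it follows that $S(\dot s_\beta)\le S(\dot w)$.

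Since $\dot s_\beta\in E_\beta E_{-\beta}E_\beta$ and $\beta\notin J$, there is $e\in E_\beta\le U_J$ with $e\dot s_\beta\in U_J^-U_J$. So $\pi(e\dot s_\beta)=1$. The element $e'=z_\beta ez_\beta^{-1}$ also lies in $U_J$, and
\[
e'\dot s_\beta=z_\beta\,(e\dot s_\beta)\,(\dot s_\beta^{-1}z_\beta^{-1}\dot s_\beta).
\]
The two outer factors lie in $Z$, so $\pi(e'\dot s_\beta)=\pi(t_\beta)$. Hence $t_\beta\in S(\dot s_\beta)$.
\end{proof}

\subsection{Choosing the displacement and the scale}
Let $Y$ be the compact set given by Lemma \ref{lem.generic} inside the prescribed conull set. We may assume that $\mu_y$ is a $U_J$-invariant probability measure for all $y\in Y$.

As in \cite[\S4]{CFS1}, there are $x\in Y$ and $\epsilon_j\in G\setminus P$ with $\epsilon_j\to1$ and $\epsilon_jx\in Y$. Indeed, otherwise each $y\in Y$ would have a neighbourhood meeting $Y$ only inside $Py$. Finitely many $P$-orbits would then cover $Y$, although $\mu(Y)>0$.

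For large $j$, write $\epsilon_j=v_jp_j$ with $v_j\to1$ in $U_J^-$ and $p_j\to1$ in $P$. Since $v_j\notin D$, there is a unique integer $n_j$ with $v_j\in K^-_{1-n_j}\setminus K^-_{-n_j}$. We have $n_j\to\infty$ because each $K_n^-$ is open in $U_J^-$.

The elements $a^{-n_j}v_ja^{n_j}$ lie in the compact set $K_1^-\setminus K_0^-$, which is disjoint from $P$. By Lemma \ref{lem.a}(1), the elements $a^{-n_j}p_ja^{n_j}$ stay in a compact subset of $P$. Passing to a subsequence, we may therefore assume that
\begin{equation}\label{eq.gj}
g_j:=a^{-n_j}\epsilon_ja^{n_j}\longrightarrow g_\infty\notin P,
\end{equation}
and that conjugation by $a^{n_j}$ converges on $L/D$ to an automorphism $\sigma$ as in Lemma \ref{lem.a}(3).

\subsection{Averages over the big cell}
The group $D\le U_J$ preserves $\mu_x$ and is normal in $L$. So for $lD\in L/D$ the measure $l\mu_x$ is well defined and $D$-invariant. Fix a $D$-invariant function $f\in\cC$, and define a continuous function on $\Omega$ by
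\[
h(g)=\bigl(\sigma(\pi(g))\mu_x\bigr)(f).
\]

\begin{lemma}\label{lem.limit}
Let $y_j\in Y$ converge to $x$. For every locally constant $\phi$ with compact support in $\Omega$,
\[
\int_G\phi(g)\,f(a^{n_j}ga^{-n_j}y_j)\,dg\longrightarrow\int_G\phi(g)\,h(g)\,dg .
\]
\end{lemma}

\begin{proof}
Fix $p=vl\in P_J^-$, with $v\in U_J^-$ and $l\in L$, and put $\psi(u)=\phi(pu)$. We have $h(pu)=h(p)$ for $u\in U_J$. By \eqref{eq.haar} and dominated convergence, it suffices to show that
\begin{equation}\label{eq.inner}
\int_{U_J}\psi(u)\,f(a^{n_j}pua^{-n_j}y_j)\,du\longrightarrow h(p)\int_{U_J}\psi(u)\,du .
\end{equation}

Let $l'\in L$ represent $\sigma(lD)$, and put $f'=f(l'\,\cdot)$. Then $f'\in\cC$ is $D$-invariant and $\mu_x(f')=h(p)$. The stabilizer of $f$ is an open subgroup of $G$ containing $D$, so by Lemma \ref{lem.a}(2) it contains $a^{n_j}va^{-n_j}$ for large $j$. Also $a^{n_j}la^{-n_j}D\to l'D$. Hence $f(a^{n_j}pa^{-n_j}\,\cdot)=f'$ for large $j$, and the left-hand side of \eqref{eq.inner} equals
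\[
\int_{U_J}\psi(u)\,f'(a^{n_j}ua^{-n_j}y_j)\,du .
\]

Since $a$ normalizes $D$, we may replace $\psi$ by its average under left translations by $D$. This changes neither this integral nor $\int\psi$. Then, for some $m\ge0$, the function $\psi$ is left $K_{-m}$-invariant and supported in $K_m$. The integral becomes
\[
\int_{K_m}\psi(u)\,(A_{n_j-m}f')(a^{n_j}ua^{-n_j}y_j)\,du .
\]
Here $a^{n_j}ua^{-n_j}\in K_{n_j+m}$. By \eqref{eq.generic} and the continuity of $y\mapsto\mu_y(f')$ on $Y$, the integral tends to $\mu_x(f')\int\psi$. This proves \eqref{eq.inner}.
\end{proof}

\subsection{The divergence}
Let $\phi$ be locally constant with compact support in the open set $\Omega\cap\Omega g_\infty^{-1}$. By \eqref{eq.gj} and the right invariance of the Haar measure of $G$,
\[
\int_G\phi(g)\,f(a^{n_j}ga^{-n_j}\epsilon_jx)\,dg=\int_G\phi(gg_j^{-1})\,f(a^{n_j}ga^{-n_j}x)\,dg .
\]
For large $j$ we have $\phi(\,\cdot\,g_j^{-1})=\phi(\,\cdot\,g_\infty^{-1})$, and this function is supported in $\Omega$. Apply Lemma \ref{lem.limit} with $y_j=\epsilon_jx$ on the left and with $y_j=x$ on the right. We obtain
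\[
\int_G\phi(g)\,h(g)\,dg=\int_G\phi(g)\,h(gg_\infty)\,dg .
\]
Since $\phi$ is arbitrary and $h$ is continuous, $h(g)=h(gg_\infty)$ for every $g\in\Omega\cap\Omega g_\infty^{-1}$.

Take $g=u\in U_J$ with $ug_\infty\in\Omega$. Then $h(u)=\mu_x(f)$, so the measures $\sigma(\pi(ug_\infty))\mu_x$ and $\mu_x$ agree on all $D$-invariant $f\in\cC$. Both are $D$-invariant, so they are equal.

The stabilizer of $\mu_x$ in $P$ is closed and contains $U_J$. We have just shown that its image in $P/U_J$ contains $\sigma(S(g_\infty)/U_J)$. By Lemma \ref{lem.S} and Lemma \ref{lem.a}(3), this group equals $S(g_\infty)/U_J$. Thus $\mu_x$ is invariant under $S(g_\infty)$, and Proposition \ref{prop.key} follows from Lemma \ref{lem.S}. \qed

\section{Single trees and compact quotients}\label{sec.cor}

\begin{proof}[Proof of Corollary \ref{cor.tree}]
Apply Theorem \ref{thm.main} with $U=G^0_\xi$. Since $U$ fixes no end other than $\xi$, we have $Q=G_\xi$ or $Q=G$.

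If $Q=G_\xi$, then $U$ has countable index in $Q$. By ergodicity, $\mu$ is carried by one $U$-orbit, which is closed by \cite[Theorem 1.13]{Rag}.

If $Q=G$, it suffices to show that $N=G$. The group $N$ contains $G^0_\eta$ for every end $\eta$. Let $v$ be a vertex and let $\eta',\eta''$ be ends. As $v$ has valency at least $3$, there is an end $\eta$ such that both lines $(\eta,\eta')$ and $(\eta,\eta'')$ pass through $v$. Some element of $G^0_\eta$ sends $\eta'$ to $\eta''$, and it necessarily fixes $v$. So every vertex stabilizer in $N$ is transitive on $\partial T$.

It follows that $N$ is transitive on the vertices of each type, and then on the pairs consisting of a vertex of a given type and an end. Since $N$ contains the stabilizer $G_v\cap G_\xi\le G^0_\xi$ of such a pair, $N=G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.unique}]
Keep the notation of Section \ref{sec.main} and suppose that $J\ne\Delta$, so that $U_J$ is non-compact. Let $O$ be a compact open subgroup of $L_J$. Then $H=OU_J$ is an open subgroup of $P_J$. The $O$-conjugates of a compact subset of $U_J$ all lie in some $K_n$. Hence every finitely generated subgroup of $H$ is relatively compact, and $H\cap\Gamma_y$ is locally finite for every $y\in X$. By hypothesis it is finite.

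By Proposition \ref{prop.orbit}, some orbit $Hy$ has positive $\mu'$-measure. The non-compact group $U_J$ thus acts properly on $H/(H\cap\Gamma_y)$ while preserving a non-zero finite measure. This is impossible, so $J=\Delta$ and $Q=G$.

A uniform lattice acts properly and cocompactly on the product of the trees and Bruhat--Tits buildings of the factors. Its finite subgroups fix points, so they have bounded order, and it has no infinite locally finite subgroup. If moreover $N\Gamma$ is dense, then $F=G$ for every $x$. So the Haar probability measure is the only ergodic $U$-invariant probability measure.
\end{proof}

\section{A non-homogeneous joining}\label{sec.joining}

\begin{proof}[Proof of Proposition \ref{prop.joining}]
The group $H=\PSL_2(\bbQ_p)$ is a proper closed subgroup of $G$, acting cocompactly on $T$. Let $\Gamma$ be a uniform lattice in $H$ (see \cite[Chapter II]{Se}). It is also a uniform lattice in $G$. Let $m_X$ be the $G$-invariant probability measure on $X=G/\Gamma$, and let $\nu$ be the $H$-invariant probability measure on $H/\Gamma\subsetneq X$. Since $\nu$ is $\Gamma$-invariant, the formula
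\[
\mu=\int_X\delta_{g\Gamma}\otimes g\nu\ dm_X(g\Gamma)
\]
defines a probability measure on $X\times X$ that is invariant under the diagonal copy of $G$.

This $G$-action is induced from the action of $\Gamma$ on $(H/\Gamma,\nu)$, which is ergodic by the Howe--Moore property of $H$ \cite{HM}. So $\mu$ is $G$-ergodic. By the Howe--Moore property of $G$ \cite{LM}, it is ergodic under the non-compact subgroup $G^0_\xi$.

The group $G$ is simple \cite{Ti}, so the diagonal is a maximal subgroup of $G\times G$. Since $\nu\ne m_X$, we have $\mu\ne m_X\otimes m_X$. Hence the stabilizer of $\mu$ is exactly the diagonal. If $\mu$ were homogeneous, it would therefore be carried by one orbit of the diagonal. But such an orbit meets each fibre $\{g\Gamma\}\times X$ in a countable set, and $\nu$ has no atoms. So every such orbit is null.
\end{proof}

\end{document}
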